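# Gas–liquid transition in quark models with a four-fermion interaction of general form

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gas–liquid transition of a quark ensemble with four-fermion interaction is studied analytically in the Bogolyubov–Hartree–Fock approximation. For every non-negative interaction kernel, phase coexistence is confined to an explicit region of the $(\mu,T)$ plane. In the chiral limit this requires $\mu/T>\ln(2+\sqrt3)$ and $T<2G/3$. The bounds are optimal: for any shape of the formfactor and any current quark mass, the transition exists at each temperature below the bound once the correlation length is large enough. At infinite correlation length the transition is absent. At zero temperature we give an explicit condition for a self-bound liquid and find the leading asymptotics of its density and chemical potential.

---

The matter created in heavy ion collisions flows like a liquid, and one aim of the experiments at moderate energies is to learn whether its phase diagram contains a first-order line with a critical end point. Direct lattice simulations do not reach the relevant baryon densities. Much of what is expected there comes from quark models with four-fermion interaction, so it matters which predictions belong to the whole class of these models and which to a particular formfactor.

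Molodtsov and Zinovjev [1] approached this question by comparing two extreme cases. One was the Nambu–Jona-Lasinio (NJL) model [2] with its contact interaction, and the other the Keldysh (KKB) model with infinite correlation length. They concluded that a gas–liquid transition is characteristic of such ensembles, and that the properties of the liquid are set by the coupling rather than by the formfactor. The evidence for other formfactors was an appeal to continuity. A first-order line is also familiar from calculations with particular contact and separable interactions [3,4], and its relation to saturation is discussed in [5]. It is not automatic, however: in the NJL model it needs a larger coupling than chiral symmetry breaking does [6].

Rigorous results exist for a closely related system, the spin-imbalanced Fermi gas, where the imbalance $\delta\mu$ plays the role of the quark chemical potential. Freiji, Hainzl and Seiringer [7] showed that for $\cosh(\delta\mu/T)\le2$ the onset of pairing is decided by a linear criterion. Lemm and Roos [8] recently proved a first-order transition in the coupling constant, for small imbalance and sufficiently low temperature. First-order transitions are also established in the atomic limit of the BCS–Hubbard model, which has no dispersion [9]. These works do not determine the temperature range of the transition for a general formfactor, and they do not cover the explicit symmetry breaking due to a current mass.

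In the present paper we replace the continuity argument of [1] by proofs. We first find a region that contains all transitions of all models in the class (Section II). The KKB model turns out to have no transition at all (Section III). Nevertheless, any large but finite correlation length produces one, up to the highest temperature that Section II allows (Section IV). The mechanism is a surface tension of the Fermi sphere in momentum space, and at zero temperature it fixes the density of the liquid (Section V).

## I. Thermodynamic potential of the ensemble

We use the functional of [1], Eqs. (4)–(7). A homogeneous state is specified by the occupation numbers $n(\mathbf p),\bar n(\mathbf p)\in[0,1]$ and by an angle $\alpha(\mathbf p)$, which is $\theta_m-\theta$ in the notation of [1]. Put
$$x=(1-n-\bar n)\sin\alpha,\qquad y=(1-n-\bar n)\cos\alpha,\qquad p=|\mathbf p| .$$
Up to a constant, the energy and the thermodynamic potential are
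$$w=-\int(py+mx)-G\langle x,Kx\rangle,\qquad \Omega=w-\mu\int(n-\bar n)-T\int[S(n)+S(\bar n)] .\tag{1}$$
Here $m\ge0$ is the current mass, $G>0$, $\mu\ge0$ and $S(n)=-n\ln n-(1-n)\ln(1-n)$. Integrals are taken with $d^3p$ over the ball $D=\{p\le\Lambda\}$, and $\langle\cdot,\cdot\rangle$ is the corresponding scalar product. The cutoff acts on the whole functional. Prescriptions that regularize only its vacuum part are not considered.

The operator $K$ has a kernel satisfying
$$K(\mathbf p,\mathbf q)=K(\mathbf q,\mathbf p)\ge0,\qquad \int K(\mathbf p,\mathbf q)\,d^3q\le1,\tag{2}$$
and $\mathbf p\mapsto K(\mathbf p,\cdot)$ is continuous in $L^1(D)$. The second condition in (2) only fixes the normalization of $G$. The class includes the NJL model ($K$ constant), separable models with a continuous non-negative formfactor, and $K=F(\mathbf p-\mathbf q)/(2\pi)^3$ with any even integrable $F\ge0$. The sign of $\mathbf q$ is immaterial for the isotropic states of [1].

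An *equilibrium state* is a global minimum of $\Omega$. With $\gamma=2N_cN_f$, the pressure and the quark density are
$$P=-\frac{\gamma}{(2\pi)^3}\min\Omega,\qquad \rho=\frac{\gamma}{(2\pi)^3}\int(n-\bar n).$$
The pressure is convex in $\mu$, and the density of any equilibrium state lies between its one-sided derivatives. By a *gas–liquid transition* we mean a point at which these derivatives differ.

It is convenient to eliminate every variable except $x$, as is done for the BCS functional in [8]. Define
$$g(p,M)=T\ln\Big[2\cosh\frac ET+2\cosh\frac\mu T\Big],\qquad E=\sqrt{p^2+M^2},\tag{3}$$
with $g=\max(E,\mu)$ at $T=0$. For every $M$,
$$-py-\mu(n-\bar n)-T[S(n)+S(\bar n)]\ \ge\ Mx-g(p,M).$$
Equality holds for $\tan\alpha=M/p$ and Fermi distributions with energy $E$. The minimum of the left side at fixed $x$ is therefore the Legendre transform $g^*(p,x)=\sup_M[Mx-g(p,M)]$, which is even, convex and continuous on $[-1,1]$.

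Replacing $x$ by $|x|$ does not raise $\Omega$ or change $\rho$. We may thus take $0\le x\le1$ and $n+\bar n\le1$, and minimize
$$\Omega[x]=\int(g^*-mx)-G\langle x,Kx\rangle=\int W(p,x)+G\langle x,(1-K)x\rangle,\tag{4}$$
where $W=g^*-mx-Gx^2$. The last term in (4) is non-negative by (2).

If $x_j\to x$ weakly, then $Kx_j\to Kx$ uniformly by the Arzelà–Ascoli theorem, and the convex part of (4) is weakly lower semicontinuous. Hence minima exist. Moreover, equilibrium states at $\mu_j\to\mu$ have a subsequence that converges to an equilibrium state at $\mu$. Varying (4) gives the gap equation for the dynamical mass,
$$M=m+2G\,Kx,\qquad x(\mathbf p)=\partial_Mg\big(p,M(\mathbf p)\big).\tag{5}$$
At $T=0$ the derivative is understood as a subgradient. The function $M\ge m$ is continuous, and it converges uniformly along the subsequence just mentioned.

Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. Since $K\ge0$, the functional is submodular (cf. [10]):
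$$\Omega[x\vee x']+\Omega[x\wedge x']\le\Omega[x]+\Omega[x'].\tag{6}$$
So if the equilibrium state is not unique, there are two of them with $M_1\le M_2$ and $M_1\not\equiv M_2$. For $T,\mu>0$ the quantity
$$n-\bar n=\frac{\sinh(\mu/T)}{\cosh(E/T)+\cosh(\mu/T)}$$
strictly decreases with $M$, and these two states have different densities. Conversely, where the equilibrium state is unique, compactness makes $M$ and $\rho$ continuous in $\mu$. Thus *for $T,\mu>0$ a transition occurs exactly when (4) has more than one minimum.*

## II. Region of phase coexistence

Let $T>0$ and introduce
$$c=\cosh\frac\mu T,\qquad u=\frac ET,\qquad t(u)=\frac{\sinh u}{\cosh u+c},\qquad \phi(E)=\frac{t(u)}E .$$
Then $\partial_Mg=M\phi(E)$, and we denote this function by $x(p,M)$. We have
$$t'=\frac{1+c\cosh u}{(\cosh u+c)^2},\qquad t''=\frac{\sinh u\,(c^2-2-c\cosh u)}{(\cosh u+c)^3}.\tag{7}$$
For $c\le2$ the function $t$ is strictly concave at $u>0$. This is the threshold found in [7]. For $c>2$ it has one inflection point $u_c$, where $t'$ is largest:
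$$\cosh u_c=c-\frac2c,\qquad t_c=\frac12\sqrt{\frac{c^2-4}{c^2-1}},\qquad t'_c=\frac{c^2}{4(c^2-1)}=\frac14\coth^2\frac\mu T .\tag{8}$$
Since $E^2\phi'=ut'-t$ vanishes at $u=0$ and has derivative $ut''$, the function $\phi'$ is either negative for all $E>0$ or changes sign once, from plus to minus. We shall also need
$$B(c)=u_c-\frac{t_c}{t'_c}=u_c-\frac2c\sinh u_c .\tag{9}$$

Suppose that two equilibrium states $M_1\le M_2$ coexist. We compare their potentials first. On a solution of (5) one has $g^*=Mx-g$ and $2G\,Kx=M-m$, so that
$$\Omega=\int Y\big(p,M(\mathbf p)\big),\qquad Y=\tfrac12(M-m)\,x(p,M)-g(p,M).\tag{10}$$
The kernel has dropped out. Differentiation gives
$$2\,\partial_MY=\frac{(M-m)M^2}{E}\,\phi'(E)-m\phi(E).$$
Where $\phi'<0$, this is negative for $M>m$. Where $\phi'>0$, the inequalities $m\le M\le E$ give
$$2\,\partial_MY\le(E-m)E\phi'-m\phi=\Big(u-\frac mT\Big)t'(u)-t(u)\equiv H(u).\tag{11}$$

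On the half-line $u\ge m/T$ we have $H(m/T)\le0$ and $H'=(u-m/T)t''$. If $c\le2$ or $u_c\le m/T$, then $H$ is strictly decreasing. Otherwise it has a single maximum, equal to $t'_c\,[B(c)-m/T]$. Hence, if $c\le2$ or $m/T\ge B(c)$, the function $Y$ strictly decreases in $M$. By (10) the two states could not then have the same $\Omega$. Coexistence therefore requires $c>2$ and $m/T<B(c)$.

Next we compare the masses. For $c>2$,
$$\partial_Mx=\frac{p^2}{E^2}\,\frac{t(u)}{Tu}+\frac{M^2}{E^2}\,\frac{t'(u)}T\le\frac{t'_c}T ,$$
with equality for at most one $M\ge0$. If $T\ge2Gt'_c$, then (2) and (5) give
$$\max(M_2-M_1)\le2G\max(x_2-x_1)<\max(M_2-M_1),$$
which is impossible. We have proved the following.

**(A)** *For every kernel (2), a gas–liquid transition at $T>0$ can occur only where*
$$\cosh\frac\mu T>2,\qquad \frac m{B(\cosh(\mu/T))}<T<\frac G2\coth^2\frac\mu T .\tag{12}$$

This region has a corner. The two bounds on $T$ are compatible only if $m<2GA(c)$, where
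$$A(c)=u_ct'_c-t_c,\qquad \frac{dA}{dc}=\frac{\sinh u_c-2u_c/c}{(\cosh u_c+c)^2}>0 .\tag{13}$$
The derivative may be taken at fixed $u$, because $ut'-t$ is stationary at $u_c$. The function $A$ grows from $A(2)=0$ to infinity, so the equation $2GA(c_*)=m$ has one root $c_*\ge2$. Put
$$T_*=\frac G2\,\frac{c_*^2}{c_*^2-1},\qquad \mu_*=T_*\operatorname{arccosh}c_* .\tag{14}$$
*Every transition point satisfies $T<T_*$ and $\mu/T>\mu_*/T_*$.*

In the chiral limit $T_*=2G/3$ and $\mu_*/T_*=\ln(2+\sqrt3)$. In terms of the baryon chemical potential $\mu_B=3\mu$, no model of the class has a transition at $\mu_B/T\le3.95$, whatever its coupling, cutoff and current mass. As $m$ grows, $T_*$ decreases towards $G/2$. For $m=5.5$ MeV and $2G=335$ MeV, Eq. (14) gives $T_*\approx96$ MeV and $\mu_*\approx162$ MeV.

## III. Ensemble with infinite correlation length

In the KKB model $K=1$, and (4) is minimized at each momentum separately. The identity $-mx-Gx^2=\min_M[(M-m)^2/4G-Mx]$ shows that the minima of $W(p,\cdot)$ correspond, through $M=m+2Gx$, to the minima over $M\ge0$ of
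$$U(p,M)=\frac{(M-m)^2}{4G}-g(p,M).\tag{15}$$
Throughout, "minimum" means global minimum.

Consider $T=0$ first. Then $\min U=-\max(\mu,e(p))$, where
$$e(p)=\max_{0\le\xi\le1}\big[p\sqrt{1-\xi^2}+m\xi+G\xi^2\big]\le G+m+\frac{p^2}{2\mathcal M},\qquad \mathcal M=2G+m .\tag{16}$$
The inequality follows from $\xi\le1-(1-\xi^2)/2$. The function $e$ increases strictly from $e(0)=G+m$. The momenta with $e(p)<\mu$ are filled and those with $e(p)>\mu$ are empty, so the density is continuous in $\mu$.

At an empty momentum every minimum of $U$ has $E\ge\mathcal M$. Indeed, for $M>0$ stationarity gives $E=2G+mE/M$, while $M=0$ is a minimum only if $m=0$ and $p\ge2G$.

In the chiral limit we obtain
$$\mu=G+\frac{P_F^2}{4G},\qquad P_F\le2G .\tag{17}$$
This differs from the value $\mu=2G$ used in [1], which made the filled states degenerate with the vacuum. The quasiparticle energy jumps from $P_F$ to $2G$ at the Fermi surface and cannot be identified with $\mu$. The energy of the filled state was computed in [11], and its derivative with respect to the density agrees with (17).

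Now let $T>0$. We need three properties of $U$.

*(i) For $\mu'>\mu>0$, no minimum at $\mu'$ exceeds any minimum at $\mu$.* This follows by adding the two minimality inequalities, since $\partial_\mu\partial_MU>0$ for $M>0$.

*(ii) The minimum is unique for all but countably many $p$. As $p\downarrow0$, the minima tend to the largest minimum $M_+$ of $U(0,\cdot)$.*

To see this, write $U$ as a function of $E\ge p$. Up to a term independent of $E$, it equals
$$V(E)-\frac m{2G}\sqrt{E^2-p^2},\qquad V=\frac{E^2}{4G}-g .$$

Let $m>0$, and let $E,E'$ be minima at $p<p'$. If $E>E'$, the sum of the two minimality inequalities would contradict the strict decrease of $\sqrt{E^2-p^2}-\sqrt{E^2-p'^2}$ in $E$. Hence $E\le E'$. This monotonicity gives uniqueness outside a countable set. It also gives $E\ge M_+$ for $p>0$, and since limits of minima are minima, the second assertion follows.

Let $m=0$. Then $V'=E\,[1/2G-\phi(E)]$, and the shape of $\phi$ allows at most one local minimum $E_+>0$ of $V$. The only candidates are $E=p$ and $E=E_+$. They tie for finitely many $p$, because $V$ is analytic. If $M_+>0$, then $M_+=E_+$, and $E_+$ is the only minimum for $0<p<E_+$. If $M_+=0$, the minimum at $p=0$ is unique and the assertion is immediate.

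*(iii) For $0<T<T_*$ there is a $\mu_0>0$ at which $U(0,\cdot)$ has two minima.*

The function $U(0,M)$ is the mean-field free energy of the Blume–Capel model in a field, whose phase diagram is well known [12]. The point (14) is its critical point. We include a proof.

The derivative $\partial_MU(0,M)$ has the sign of $1-m/M-2G\phi(M)$. For $c\le2$ this expression increases with $M$, so the minimum is unique. Suppose it were unique for all $c\ge1$. It would then be a continuous function $M(c)$, tending to $m$ as $c\to\infty$.

The ratio $(m+2Gt_c)/u_c$ tends to $T_*$ as $c\downarrow c_*$ and to zero as $c\to\infty$. It therefore equals $T$ at some $\hat c>c_*$. At $c=\hat c$ the point $\hat M=Tu_{\hat c}>m$ is stationary. It is not a minimum, because $m<2GA(\hat c)$ implies $\partial_M^2U=1/2G-t'_{\hat c}/T<0$.

Since $\phi$ strictly decreases with $c$, we have $\partial_MU(0,\hat M)<0$ at $c=1$, and so $M(1)>\hat M$. By continuity $M(c)=\hat M$ for some $c$. But $\hat M$ is stationary only at $c=\hat c$, a contradiction. This proves (iii).

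By (ii), at any given $\mu$ the function $\min U$ is differentiable in $\mu$ for almost every $p$, and it is uniformly Lipschitz. Integrating over $p$, and recalling the case $T=0$, we obtain the following.

**(B)** *In the KKB model the pressure is differentiable in $\mu$ for all $T\ge0$ and $m\ge0$. There is no gas–liquid transition.*

The jump described in (iii) happens at a single momentum, which carries no volume.

## IV. Transition at finite correlation length

From now on $\Lambda>\mathcal M$ is fixed and
$$K(\mathbf p,\mathbf q)=\ell^3f\big(\ell(\mathbf p-\mathbf q)\big),\qquad f\ge0,\qquad \int_{\mathbb R^3}f=1 .\tag{18}$$
The shape $f$ is any spherically symmetric function, and $\ell$ is the correlation length. We extend $x$ by zero outside $D$ and write $\tau(L)=\int_{|\mathbf k|>L}f$. Equation (4) now has the form of a nonlocal van der Waals functional [13], with momentum in place of position.

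Take as a trial state the function $x_\infty$ given by the smallest minimum of $W$ at each $p$. Since $K$ is an approximate identity, any equilibrium state satisfies
$$0\le\int\big[W(p,x)-\min W(p,\cdot)\big]\le\Omega[x]-\int\min W\le G\langle x_\infty,(1-K)x_\infty\rangle\to0\tag{19}$$
as $\ell\to\infty$. In particular, the pressure tends to that of the KKB model.

We need a pointwise estimate as well. Fix $T\ge0$, $\mu_0$ and an interior point $\mathbf p_0$ of $D$. Let $M_{\min}$ be the smallest minimum of $U(p_0,\cdot)$ at $\mu_0$. We claim that, for any choice of equilibrium states,
$$\liminf M(\mathbf p)\ge M_{\min}\qquad\text{as }\ \ell\to\infty,\ \ \mathbf p\to\mathbf p_0,\ \ \mu\to\mu_0 .\tag{20}$$

Put $x_0=(M_{\min}-m)/2G$. If $x_0=0$ there is nothing to prove. Otherwise take $0<\varepsilon<x_0$, and choose $x_1<x_0$ at which $W(p_0,\cdot)$ is smaller than anywhere on $[0,x_0-\varepsilon]$. Let $b$ minimize $W(p_0,z)+2\eta z$ over $z\in[0,x_1]$. For small $\eta>0$ we have $x_0-\varepsilon<b<1$.

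The derivative $\partial_xg^*$ is jointly continuous in $(p,\mu,x)$ for $0\le x<1$. For $T>0$ it is the inverse of the smooth function $x(p,M)$, which has $\partial_Mx>0$. For $T=0$ it equals $\max\{(\mu^2-p^2)_+^{1/2},\,px(1-x^2)^{-1/2}\}$. Consequently there is an $r_0>0$ such that
$$W(p,z)-W(p,b)\ge\eta\,(b-z),\qquad 0\le z\le b,\tag{21}$$
whenever $|\mathbf p-\mathbf p_0|\le r_0$ and $|\mu-\mu_0|\le r_0$. We take $r_0$ so small that this ball lies in $D$.

Let $v=(b-x)_+$. For $r\le r_0$ let $v_r$ be its restriction to $|\mathbf p-\mathbf p_0|\le r$, and put $I(r)=\int v_r$. The state $\tilde x=x+v_r$ equals $b$ wherever $v_r>0$, and $\tilde x\ge b-(v-v_r)$ everywhere. Hence
$$0\ge\Omega[x]-\Omega[\tilde x]\ge\eta I(r)-2G\langle v_r,(1-K)\tilde x\rangle\ge\eta I(r)-2G\langle v_r,K(v-v_r)\rangle .$$
The function $K(v-v_r)$ never exceeds $1$, and it does not exceed $\tau(L)$ at a depth greater than $L/\ell$ inside the ball. Choosing $L$ with $4G\tau(L)\le\eta$, we get
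$$I(r-L/\ell)\le\Big(1-\frac{\eta}{4G}\Big)I(r).$$
By iteration, $I(r_0/2)$ is exponentially small in $\ell$. For $|\mathbf p-\mathbf p_0|\le r_0/4$ and any $Z>0$,
$$(Kv)(\mathbf p)\le\tau(\ell r_0/4)+\int_{f>Z}f+Z\ell^3I(r_0/2).$$
Thus $Kv\to0$ uniformly there. Since $M\ge m+2G(b-Kv)$ and $\varepsilon$ was arbitrary, (20) follows.

We can now show that the mass cannot change continuously. Let $0<T<T_*$, and let $\mu_0$ be given by (iii). Denote by $M_+$ the largest minimum of $U(0,\cdot)$ at $\mu_0$, and by $M_-<M_+$ another one. Somewhere between them there is a point $a$ with $\partial_MU(0,a)<0$. We may therefore choose $\delta,\varepsilon,\eta>0$, with $\delta<\Lambda$, so that
$$m+2G\,x(p,a)\ge a+\eta\qquad\text{for }p\le\delta,\quad|\mu-\mu_0|\le\varepsilon .\tag{22}$$
By (ii), after decreasing $\delta$, all minima of $U(p,\cdot)$ at $\mu_0$ exceed $a$ for $0<p\le\delta$. After decreasing $\varepsilon$, the following three statements hold for all large $\ell$.

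1. For $|\mu-\mu_0|\le\varepsilon$, we have $M>a$ in the shell $\delta/2\le p\le\delta$. This follows from (20) and the compactness of the shell.

2. At $\mu=\mu_0-\varepsilon$, we have $M>a$ in the whole ball $p\le\delta$. Indeed, by (i) all minima of $U$ now exceed $a$, including those at $p=0$, and (20) applies.

3. At $\mu=\mu_0+\varepsilon$, we have $M<a$ somewhere in that ball. Otherwise (22) would give $x>(a-m)/2G$ throughout it. But by (i), all minima of $W$ lie below $(a-m)/2G$ at $p=0$, and hence for small $p$. The first integral in (19) would then stay bounded away from zero.

Suppose there were no transition for $|\mu-\mu_0|\le\varepsilon$. By Section I, $\min_{p\le\delta}M$ would be continuous in $\mu$. By statements 2 and 3 it would equal $a$ at some $\mu$. By statement 1 the minimum would be attained at a point with $p<\delta/2$. At that point (5) and (22) give
$$a-m=2G\,Kx\ge\big[1-\tau(\ell\delta/2)\big](a+\eta-m),$$
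which is false for large $\ell$. A transition must therefore occur, and $\varepsilon$ can be taken arbitrarily small.

Two consequences are immediate. First, if transition points have $T\to T_*$, then (12) forces $\cosh(\mu/T)\to c_*$. Second, the convex pressures converge to a differentiable function by (19) and (B), so their one-sided derivatives converge locally uniformly. We have obtained our main result.

**(C)** *For every shape $f$, every $m\ge0$ and every $0<T<T_*$, the ensemble has a gas–liquid transition for all sufficiently large $\ell$, at a chemical potential tending to $\mu_0$. The supremum of the transition temperatures tends to $T_*$, and transition points with $T\to T_*$ tend to $(\mu_*,T_*)$. Hence neither of the bounds $T<T_*$ and $\mu/T>\mu_*/T_*$ can be improved. At fixed $T$ the density jump tends to zero as $\ell\to\infty$.*

This explains why the KKB model misses the transition. The temperature range of coexistence stays finite in the limit, while the difference between the phases disappears.

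## V. Cold quark liquid

At $T=0$ and $\mu>0$ an equilibrium state has $\bar n=0$. It has $n=1$ where $E<\mu$ and $n=0$ where $E>\mu$, and $\sin\alpha=M/E$ wherever $n<1$. The vacuum energy $w_0$ is the minimum of
$$\Omega_0[x]=-\int\big(p\sqrt{1-x^2}+mx\big)-G\langle x,Kx\rangle ,$$
and every state has $w\ge\Omega_0[x]$. With $N=\int(n-\bar n)$, define
$$\mu_c=\inf_{N>0}\frac{w-w_0}{N}.$$
The pressure keeps its vacuum value for $\mu\le\mu_c$. For $\mu>\mu_c$ every equilibrium state has $N>0$ and $(w-w_0)/N<\mu$. The density of the liquid that coexists with the vacuum is the right derivative $\rho_l=P'(\mu_c+0)$.

Let $\mathcal B$ be the ball $p\le R$, with $R\le\Lambda$. Its surface energy per unit volume is $G\sigma(\ell R)$, where
$$\frac{\langle1_{\mathcal B},(1-K)1_{\mathcal B}\rangle}{|\mathcal B|}=\sigma(\ell R),\qquad \sigma(r)=\int_{\mathbb R^3} f(\mathbf k)\,\omega\Big(\frac{|\mathbf k|}r\Big)d^3k .\tag{23}$$
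Here $\omega(z)$ is the fraction of a unit ball that leaves it under a shift by $z$. It equals $3z/4-z^3/16$ for $z\le2$, and $1$ beyond. In particular $\sigma(\ell R)\le3\bar k/4R$, where
$$\bar k=\ell^{-1}\int|\mathbf k|f(\mathbf k)\,d^3k$$
is the mean momentum transfer.

Take a vacuum state $x^0$ and fill the ball $\mathcal B$, leaving the rest unchanged. With $v=x^01_{\mathcal B}$, the cost is
$$w-w_0=\int_{\mathcal B}\big(p\sqrt{1-v^2}+mv\big)+2G\langle v,K(x^0-v)\rangle+G\langle v,Kv\rangle .$$
Put $\chi=1-K1_{\mathcal B}$. Then $K(x^0-v)\le\chi$ and $\langle v,Kv\rangle\le\int v^2(1-\chi)$. Since $2v-v^2\le1$, the cost is at most $\int_{\mathcal B}[e(p)+G\chi]$. By (16),
$$\mu_c\le G+m+J(R),\qquad J(R)=\frac{3R^2}{10\mathcal M}+G\sigma(\ell R).\tag{24}$$

This already yields an explicit condition for a transition. Assume $\bar k\le G/4$. The choice $R=5G/6$ gives $J\le(5/48+9/40)G<G/3$, so that
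$$\mu_c<E_1\equiv m+\tfrac43G .$$
We show that a single quark added to the vacuum costs at least $E_1$.

Let $\psi_\nu(p)=(1-p^2/\nu^2)_+^{1/2}$. For $\nu\le\Lambda$ we claim that
$$K\psi_\nu\ge\Big(\frac{\sqrt3}2-\frac{\bar k}\nu\Big)\psi_\nu .\tag{25}$$
Set $\nu=1$ and $\psi=\psi_1(p)$, with $p<1$. It suffices to show that the average of $\psi_1$ over a sphere of radius $k<\sqrt3/2$ centred at $\mathbf p$ is at least $(\sqrt3/2-k)\psi$. This is the average of $(\psi^2-k^2+2pkz)_+^{1/2}$ over $z\in[-1,1]$.

- For $p\le1/2$ we have $\psi\ge\sqrt3/2$, and the average is at least $\psi^2-k^2\ge(\sqrt3/2-k)\psi$.
- For $p>1/2$, keep only the interval of $z$ that is symmetric about $k/2p$. Its weight is $1-k/2p\ge1-k$. The average over it is $\frac\psi2\int_{-1}^1(1+\beta z)_+^{1/2}dz$ for some $\beta\ge0$. This decreases in $\beta$ for $\beta\le1$ and equals $\psi(1+\beta)^{3/2}/3\beta$ for $\beta\ge1$. Its least value, at $\beta=2$, is $\sqrt3\,\psi/2$.

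This proves (25).

For $\psi=\psi_{E_1}$ and $p<E_1$, Eq. (25) gives
$$\Delta\equiv m+2GK\psi-E_1\psi\ge G\psi\Big(\sqrt3-\frac38-\frac43\Big)>0 .$$
Let $x^0$ be any vacuum state and $v=x^0\wedge\psi$. By (6), $\Omega_0[v]\le\Omega_0[\psi]$. On the other hand, $\langle v,Kv\rangle\le\int v^2(K\psi)/\psi$ by the Schur inequality. Together with the concavity of the square root, this gives
$$\Omega_0[v]-\Omega_0[\psi]\ge\int_{p<E_1}\frac{\psi^2-v^2}{2\psi}\,\Delta .$$
Hence $x^0\ge\psi$. Since $x^0=M/E$, it follows that $E\ge E_1$ at all momenta.

Suppose that $\rho_l=0$. Equilibrium states at $\mu_j\downarrow\mu_c$ would then have $N_j\to0$ and $w_j\to w_0$. A subsequence would converge to a vacuum state, with uniform convergence of $M$. But $N_j>0$ requires $\min E\le\mu_j$, so this vacuum would have $\min E\le\mu_c<E_1$, a contradiction. We arrive at the following.

**(D)** *For every shape $f$ and every $m\ge0$, the condition $\bar k\le G/4$ guarantees a self-bound liquid. At $T=0$ the density jumps from zero to $\rho_l>0$ at a chemical potential $\mu_c<m+4G/3$.*

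It remains to find $\rho_l$ for large $\ell$. Assume that $f$ is non-increasing in $|\mathbf k|$, and that
$$\sigma(r)\simeq\sigma_0r^{-s}\quad(r\to\infty),\qquad 0<s\le1 .$$
The sign $\simeq$ means that the ratio tends to one. A finite first moment gives $s=1$ and $\sigma_0/\ell=3\bar k/4$. A tail $f\propto|\mathbf k|^{-3-s}$ gives any $s<1$. Define $R_\ell$ by
$$R_\ell^{\,2+s}=\tfrac53\,s\,G\mathcal M\,\sigma_0\,\ell^{-s}.$$
Then $R_\ell\to0$, $\ell R_\ell\to\infty$ and $\ell^{-s}=o(R_\ell^2)$. Whenever $\ell R\to\infty$,
$$J(R)\simeq\frac{R_\ell^2}{\mathcal M}\Big(\frac{3\lambda^2}{10}+\frac{3\lambda^{-s}}{5s}\Big),\qquad\lambda=\frac R{R_\ell}.\tag{26}$$
The bracket has its only minimum at $\lambda=1$. We shall show that the bound (24) at $R=R_\ell$ is asymptotically exact.

Consider equilibrium states with $\mu_c<\mu<\mu_c+1/\ell$. By (24), every limit point $\mu_\infty$ of $\mu$ is at most $G+m$. At momenta with $e(p)>\mu_\infty$, all minima of $U$ have $E\ge\mathcal M>\mu_\infty$. By (20), such momenta are empty for large $\ell$, uniformly on compact sets in the interior of $D$. Momenta $p>\mu$ are always empty. Since $N>0$, we conclude that $\mu\to G+m$. Moreover, for any fixed $0<\delta<G/8$, the support of $n$ eventually lies in $p\le\delta$.

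Wherever $n<1$ we have $E\ge\mu$, and therefore $x\ge(1-n)\psi_\mu$. Let $\xi$ equal $\psi_{\mathcal M}$ for $p\le G/4$ and decrease linearly to zero at $p=G/2$. For large $\ell$ we have $\xi\le2\psi_\mu$.

Now remove the quarks by passing to $x'=x+n\xi$. The inequality $w_0\le\Omega_0[x']$ and the concavity of $\sqrt{1-x^2}$ give
$$w-w_0\ge\int n\big(p\sqrt{1-\xi^2}+m\xi\big)+G\langle n\xi,K(2x+n\xi)\rangle .$$
Using $2x+n\xi\ge\xi+(1-n)(2\psi_\mu-\xi)$, we obtain
$$w-w_0\ge\int n\big(p\sqrt{1-\xi^2}+m\xi+G\xi K\xi\big)+G\big\langle n\xi,K[(1-n)(2\psi_\mu-\xi)]\big\rangle .$$

The two terms are estimated as follows.

- Since $\xi$ is Lipschitz and $\omega(z)\ge\frac{11}{16}\min(z,1)$, we have $K\xi=\xi+O(\ell^{-s})$. The bracket in the first term is thus $G+m+p^2/2\mathcal M+O(p^4)+O(\ell^{-s})$.
- In the second term the integrand is non-negative, and $\xi(\mathbf p)(2\psi_\mu-\xi)(\mathbf q)\ge1-C\delta^2$ for $p\le\delta$, $q\le2\delta$. The weight of $K$ at $q>2\delta$ is at most $\tau(\ell\delta)\le\sigma(\ell\delta/2)$.

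Consequently
$$w-w_0\ge\big(G+m-C_\delta\ell^{-s}\big)N+(1-C\delta^2)\Big[\int\frac{np^2}{2\mathcal M}+G\big(N-\langle n,Kn\rangle\big)\Big],\tag{27}$$
where $C$ does not depend on $\delta$ or $\ell$, and $C_\delta$ does not depend on $\ell$.

Define $R$ by $N=4\pi R^3/3$. Among functions $0\le n\le1$ with this integral, $1_{\mathcal B}$ minimizes $\int np^2$. It also maximizes $\langle n,Kn\rangle$, by an argument familiar from the Hartree–Fock electron gas [14]. Namely, let $n^*$ be the symmetric decreasing rearrangement of $n$. Riesz's inequality [15] states that $\langle n,Kn\rangle\le\langle n^*,Kn^*\rangle$ for a symmetric decreasing $f$. The functions $Kn^*$ and $K1_{\mathcal B}$ are symmetric decreasing, so
$$\langle n^*,Kn^*\rangle\le\langle1_{\mathcal B},Kn^*\rangle\le\langle1_{\mathcal B},K1_{\mathcal B}\rangle .$$

The square bracket in (27) is therefore at least $NJ(R)$. Combining this with (24), we find
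$$(1-C\delta^2)J(R)-C_\delta\ell^{-s}\le\mu-G-m\le J(R_\ell)+1/\ell .$$
Since $\delta$ is arbitrary, $J(R)\le(1+o(1))J(R_\ell)$. This forces $\sigma(\ell R)\to0$, and hence $\ell R\to\infty$. Equation (26) then gives $R\simeq R_\ell$ and $\mu-G-m\simeq J(R_\ell)$. Finally, $\mu$ may be taken arbitrarily close to $\mu_c$, where the density tends to $\rho_l$. This proves our last statement.

**(E)** *Under the above assumptions on $f$, as $\ell\to\infty$,*
$$\rho_l\simeq\frac{\gamma R_\ell^3}{6\pi^2}\propto\ell^{-3s/(2+s)},\qquad \mu_c-G-m\simeq\frac{3(s+2)}{10s}\,\frac{R_\ell^2}{2G+m}.\tag{28}$$
*In particular, if the formfactor has a finite first moment,*
$$\rho_l\simeq\frac{5\gamma}{24\pi^2}\,G\,(2G+m)\,\bar k,\qquad \mu_c-G-m\simeq\frac9{10}\,\frac{(5G\bar k/4)^{2/3}}{(2G+m)^{1/3}} .\tag{29}$$

The Fermi sphere thus appears as a droplet in momentum space, with surface tension $G\bar k/4$. A smaller sphere costs too much surface energy per quark, and a larger one too much kinetic energy. The density of the liquid is proportional to the first moment of the formfactor. For slowly decaying formfactors even its exponent depends on the shape.

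## VI. Conclusion

We have proved the gas–liquid transition conjectured in [1] for formfactors of arbitrary non-negative, spherically symmetric shape and large finite correlation length. It exists at any current mass and at any temperature below $T_*$. No model of the class has a transition at $T\ge T_*$ or at $\mu/T\le\mu_*/T_*$, so both bounds are optimal.

The picture of [1] needs two corrections. The KKB model has no transition, and its filled states are not degenerate with the vacuum. Furthermore, at large correlation length the coupling and the current mass determine the limiting critical point and chemical potential, but the density of the liquid is determined by the formfactor as well.

All statements refer to the homogeneous functional (1). Vector repulsion, modulated condensates, droplets in coordinate space and fluctuations beyond the mean field are not included. The threshold in (D) is sufficient and is not claimed to be optimal. At $T>0$ we have not estimated the required correlation length, nor shown that the transition is unique.
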